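\documentclass[11pt]{amsart}
\usepackage[textheight=574pt, textwidth=445pt, centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs,tikz}
\usepackage[colorlinks=false]{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\SHI{\underline{\mathbf{SHI}}}
\newcommand\HH{\mathscr{H}}
\DeclareMathOperator{\Img}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The instanton contact invariant]{The instanton contact invariant without\\ common stabilizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that Baldwin and Sivek's contact invariant in sutured instanton homology is well-defined. The proof does not use the uniqueness part of the Giroux correspondence, or any other set of moves relating two decompositions of a contact manifold. We show instead that the invariant spans the intersection of the images of all contact $2$-handle maps into the manifold.
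\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Several contact invariants in Floer homology are constructed from open books. Among them are the Heegaard Floer invariant of Ozsv\'ath and Szab\'o \cite{os}, its extension to manifolds with convex boundary by Honda, Kazez, and Mati\'c \cite{hkm}, and the instanton invariant of Baldwin and Sivek \cite{bsSHI}. The original proofs of invariance all check that a class survives positive stabilization, and then appeal to the uniqueness part of the Giroux correspondence, which provides a common stabilization of any two open books for the same contact structure. The second step is by far the deeper of the two.

In this paper, we prove that the instanton invariant is well-defined without it. The uniqueness theorem and the stabilization argument are replaced by two elementary lemmas about link diagrams on a surface, and no additional gauge theory is needed.

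\subsection{The invariant as an intersection of images}
\label{ssec:intromain}

Let $(M,\Gamma,\xi)$ be a sutured contact manifold, that is, a compact contact $3$-manifold with convex boundary, dividing set $\Gamma$, and no closed components. A partial open book decomposition presents $M$ as the result of attaching contact $2$-handles to a tight product $H(S)=S\times[-1,1]$. Whenever $M$ is obtained from a sutured contact manifold $N$ by attaching contact $2$-handles along disjoint curves, there is a map
\[\HH_{N,M}:\SHI(-N)\to\SHI(-M).\]
The source has rank one when $N=H(S)$, and Baldwin and Sivek define $\theta(M,\Gamma,\xi)$ as the image of its generator. We prove their main theorem \cite[Theorem 1.1]{bsSHI} in the following sharper form (stated later as Theorem \ref{thm:main}).

\begin{theorem}
\label{thm:intromain}
The element $\theta(M,\Gamma,\xi)$ does not depend on the partial open book decomposition. It spans the intersection of the images of all of the maps $\HH_{N,M}$.
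\end{theorem}

We deduce this from a statement about products alone (stated later as Theorem \ref{thm:onto}).

\begin{theorem}
\label{thm:introonto}
If $H(S)$ is obtained from a sutured contact manifold $N$ by attaching contact $2$-handles, then $\HH_{N,H(S)}$ is surjective.
\end{theorem}

Indeed, suppose $M$ is built from each of two tight products $H$ and $H'$. The $2$-handles are neighborhoods of arcs, so we can make the two families disjoint. Removing both leaves a manifold $N$, and $\HH_{N,M}$ factors through both $\SHI(-H)$ and $\SHI(-H')$. Theorem \ref{thm:introonto} then gives
\[\Img\HH_{H,M}=\Img\HH_{N,M}=\Img\HH_{H',M}.\]
The manifold $N$ need not be a product, and we never relate the two open books in any other way.

Theorem \ref{thm:introonto} amounts to the surjectivity of the map associated to surgery on a Legendrian link in a tight product. To prove it, we slice the link by height into arcs stacked one above another, and then remove these arcs one at a time from the top, using one Dehn twist for each.

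\subsection{Earlier work}
\label{ssec:earlier}

The proof in \cite{bsSHI} rests on the relative uniqueness theorem of \cite{hkm,eo}. Baldwin and Sivek remarked in \cite{bsSHM} that a complete proof of that theorem was lacking at the time. Uniqueness has since been established by Breen, Honda, and Huang \cite{bhh}, whose results include the relative case, and for closed $3$-manifolds by Licata, Scharitzer, and V\'ertesi \cite{lsv}. Both proofs require a classification of the moves relating bypass decompositions of a thickened surface. Li's construction of instanton gluing maps \cite{li} likewise uses a set of moves between contact cell decompositions, following Juh\'asz and Zemke \cite{jz}. In the monopole setting, Baldwin and Sivek avoid uniqueness by means of Kronheimer and Mrowka's analytically defined contact class \cite{bsSHM}. Our argument needs no such class.

The topology in Section \ref{sec:product} is a variation on the technique of stabilizing an open book until a given Legendrian link lies on its pages, as in the work of Akbulut and Ozbagci \cite{ao}, Plamenevskaya \cite{pla}, and Avdek \cite{avdek}. Plamenevskaya used it to prove a nonvanishing theorem for Stein fillings in Heegaard Floer homology. Our stacked diagrams are a framed version of arc presentations \cite{cromwell}, which Hayden adapted to Legendrian graphs in open books \cite{hayden}. The handle maps are Baldwin and Sivek's, and our Floer-theoretic input, Theorem \ref{thm:twist}, is the one they use to treat stabilization. What appears to be new is the reduction of invariance to surjectivity.

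\subsection{Organization}
Section \ref{sec:prelims} collects definitions and the results that we quote. We prove Theorem \ref{thm:introonto} in Section \ref{sec:product} and Theorem \ref{thm:intromain} in Section \ref{sec:invariant}.

\section{Preliminaries}
\label{sec:prelims}

In this section, we recall the maps needed to define $\theta$ and some standard facts about contact handles. We usually omit sutures and contact structures from the notation.

\subsection{Sutured instanton homology}
\label{ssec:shi}

Let $M$ be a balanced sutured manifold. Glue $F\times[-1,1]$ to $M$ along the sutures, where $F$ is a connected surface of positive genus, and join the two resulting boundary components by a product $R\times[-1,1]$, where $g(R)\geq2$. This gives a closed manifold $Y$. Mark it with a nonseparating curve $\eta\subset R$ and a curve $\alpha$ which misses $M$ and crosses $R\times[-1,1]$ in one vertical arc. We call these data a \emph{closure} of $M$. Kronheimer and Mrowka \cite{km} associate to a closure a summand $I_*(Y|R)_{\alpha\sqcup\eta}$ of the instanton homology of $Y$ over $\C$. It has rank one when $M$ is a product \cite[Proposition 7.8]{km}.

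By \cite[Section 9]{bsNat}, the spaces assigned to different closures are related by isomorphisms which are canonical up to $\C^\times$. The resulting system is denoted by $\SHI(M)$, and it is functorial for isotopy classes of sutured diffeomorphisms. Elements and morphisms of such systems are, by definition, taken up to $\C^\times$. Thus the image of a morphism is a well-defined subspace, and \emph{an element is determined by its span}.

For a framed link $L$ in the interior of $M$, let $M_L$ be the result of surgery on $L$. If $Y$ is a closure of $M$, then $Y_L$ is a closure of $M_L$. The trace of the surgery, read backward, is a cobordism from $-Y_L$ to $-Y$. Together with the cylinder on $\alpha\sqcup\eta$, it induces a map
\[G_L:\SHI(-M_L)\to\SHI(-M).\]
(For a knot $L$ with dual knot $K\subset M_L$, this is the map $F_K$ of \cite{bsSHI}.) The canonical isomorphisms are built from cobordisms which are products over $M$ and therefore commute with this trace, so $G_L$ is independent of the closure. It is natural under diffeomorphisms, since pulling back a closure does not change the trace. For disjoint links $K$ and $L$, the composition law for cobordism maps shows that both compositions in the square
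\begin{equation}
\label{eqn:square}
\begin{CD}
\SHI(-M_{K\cup L}) @>{G_L}>> \SHI(-M_K)\\
@V{G_K}VV @VV{G_K}V\\
\SHI(-M_L) @>{G_L}>> \SHI(-M)
\end{CD}
\end{equation}
are equal to $G_{K\cup L}$.

The following result is part of the construction of the canonical isomorphisms.

\begin{theorem}[{\cite[Section 9]{bsNat}}]
\label{thm:twist}
Let $Y$ be a closure, and let $c$ be a nonseparating curve on a parallel copy of $R$, disjoint from $\alpha$ and from the corresponding copy of $\eta$. The trace of surgery on $c$, with framing $-1$ relative to this surface, induces an isomorphism on $I_*(\,\cdot\,|R)_{\alpha\sqcup\eta}$.
\end{theorem}

From now on, $S$ denotes a compact oriented surface without closed components, possibly disconnected. We call a simple closed curve in $S$ \emph{essential} if it is nonzero in $H_1(S;\Z/2)$.

\begin{corollary}
\label{cor:twist}
Let $C\subset S\times\{0\}\subset S\times[-1,1]$ be an essential curve, with framing $-1$ relative to $S\times\{0\}$. Then $G_C$ is an isomorphism.
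\end{corollary}

\begin{proof}
Use the closure $Y=R\times S^1$ with $R=S\cup F$, and with $\eta$ and $\alpha\cap R$ in $F$. The curve $C$ does not separate $R$, since $F$ is connected. The dual knot in $Y_C$ is a level copy of $C$ with framing $+1$, so it has framing $-1$ in $-Y_C$. Now apply Theorem \ref{thm:twist} to $-Y_C$.
\end{proof}

\subsection{Contact handle attachment maps}
\label{ssec:handles}

We recall the definitions from \cite[Section 3]{bsSHI}. They involve only the underlying sutured manifolds.

Suppose $M^+$ is obtained from $M$ by attaching contact $1$-handles. These are thickened bands attached along the sutures. Absorbing them into $F\times[-1,1]$ turns a closure of $M^+$ into a closure of $M$, so the identity map defines an isomorphism
\[\HH_1:\SHI(-M)\to\SHI(-M^+).\]
For a link $L\subset M$, these isomorphisms identify the map $G_L$ for $M$ with the map $G_L$ for $M^+$, since both come from the same cobordism.

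Next, suppose $M$ is obtained from $N$ by attaching contact $2$-handles along curves $\gamma_1,\dots,\gamma_n\subset\partial N$, each meeting the sutures twice. Such attaching curves will always be disjoint. Form $M^+$ by attaching a contact $1$-handle to $M$ at the two ends of each cocore. Then $M^+$ is the result of $\partial N$-framed surgery on interior pushoffs $\gamma_i'\subset N$ of the $\gamma_i$, by an identification which is the identity away from these curves. Let $L\subset M^+$ be the dual framed link, so that $N=(M^+)_L$, and set
\begin{equation}
\label{eqn:handlemap}
\HH_{N,M}=\HH_1^{-1}\circ G_L:\SHI(-N)\to\SHI(-M).
\end{equation}
For $n=1$, this is the $2$-handle map of \cite{bsSHI}. In general, it is induced by the orientation-reversed trace of surgery on the $\gamma_i'$ in a closure of $N$, so it is the composition of the $n$ individual $2$-handle maps in any order. In particular, if $N'$ is the union of $N$ with some of the handles, then
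\begin{equation}
\label{eqn:compose}
\HH_{N,M}=\HH_{N',M}\circ\HH_{N,N'}.
\end{equation}
Like $G_L$, and for the same reasons, these maps are independent of the closure and natural under diffeomorphisms.

\subsection{Contact handles and partial open books}
\label{ssec:contact}

As is customary, we identify two contact structures if they are joined by a path of contact structures with convex boundary divided by $\Gamma$.\footnote{Legendrian links in the interior can be carried along such a path: add a large inward-pointing contact vector field to the vector field in Gray's theorem.} We use three standard local models.

\begin{enumerate}
\item[(C1)] A contact $2$-handle is a standard neighborhood of its cocore, which is a properly embedded Legendrian arc with ends on the dividing set. Conversely, removing standard neighborhoods of disjoint arcs of this kind from $M$ leaves a sutured contact manifold $N$, from which $M$ is recovered by attaching contact $2$-handles. Thinning the neighborhoods, or moving the arcs through such arcs, changes this decomposition by an isotopy and preserves the contact manifold $N$. See \cite{hkm,ozbagci}.

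\item[(C2)] In the construction of \eqref{eqn:handlemap}, the $\gamma_i'$ can be taken to be Legendrian so that $M^+$ is, as a contact manifold, the result of contact $(+1)$-surgery on them \cite[Section 4.2.3]{bsSHM}. The dual link $L$ is therefore Legendrian, and its framing is one less than its contact framing.

\item[(C3)] The product sutured manifold $S\times[-1,1]$ has a unique tight contact structure \cite{torisu,eo}, with which we denote it by $H(S)$. It is the standard neighborhood of any Legendrian graph with ribbon $S$, obtained by thickening the ribbon along the Reeb flow and rounding corners. Attaching a contact $1$-handle to $H(S)$ yields $H(S')$, where $S'$ is $S$ with a band attached.
\end{enumerate}

A \emph{partial open book} $(S,P,h,\mathbf c)$ consists of a subsurface $P\subset S$, an embedding $h:P\to S$ fixing $\partial P\cap\partial S$, and disjoint properly embedded arcs $\mathbf c=\{c_i\}$ in $P$ such that $S\smallsetminus\mathbf c$ deformation retracts to $S\smallsetminus P$. Attaching contact $2$-handles to $H(S)$ along the curves
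\[(c_i\times\{1\})\cup(\partial c_i\times[-1,1])\cup(h(c_i)\times\{-1\})\]
produces a sutured contact manifold. A contactomorphism $f$ from this manifold to $M$ makes $(S,P,h,\mathbf c,f)$ a \emph{partial open book decomposition} of $M$. Such decompositions always exist \cite{hkm}. We need this fact only to know that $\theta$ is defined for every $M$.

\section{Legendrian surgery in a product}
\label{sec:product}

In this section, we prove the following.

\begin{theorem}
\label{thm:onto}
If $H(S)$ is obtained from a sutured contact manifold $N$ by attaching contact $2$-handles, then $\HH_{N,H(S)}$ is surjective.
\end{theorem}

By rescaling the second factor, we regard links in $H(S)$ as links in $S\times\R$, with the product orientation. Write $z$ for the height and $\pi$ for the projection to $S$. If $\pi$ immerses a link, then $\partial_z$ defines its \emph{blackboard framing}.

\subsection{Stacked links}
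\label{ssec:stacked}

We begin with a class of framed links for which surjectivity can be proved by induction. There is no contact geometry in this subsection.

\begin{definition}
\label{def:stacked}
A \emph{stacked diagram of length $n$} consists of curves $a_1,\dots,a_n\subset S$ in general position, together with disjoint intervals in $\partial S$ called \emph{joints}, such that:
\begin{enumerate}
\item each $a_i$ is a properly embedded arc or an essential simple closed curve,
\item the endpoints of the arcs are distinct and are precisely the endpoints of the joints,
\item each joint, oriented as $\partial S$, runs from an arc $a_j$ to an arc $a_i$ with $j>i$.
\end{enumerate}
Pushing the joints into the interior, rounding corners, and letting $a_j$ cross over $a_i$ whenever $j>i$, we obtain the diagram of a link. We give each component the framing one less than its blackboard framing. A framed link is \emph{stacked} if it is isotopic to one of this form.
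\end{definition}

We will use Lickorish's description of surgery by a Dehn twist \cite{lickorish}, which we spell out because the sign matters. Let $C\subset S$ be a simple closed curve, and let $A=(\R/\Z)\times[0,1]$ be an annular neighborhood of $C$ with oriented coordinates $(u,v)$. Let
\[\tau(u,v)=(u-v,v),\]
smoothed so as to be the identity near $\partial A$. On the complement of the solid torus $V=A\times[-\epsilon,\epsilon]$, define $\Phi$ to be $\tau\times\mathrm{id}$ above $V$ and the identity elsewhere. Let $\ell$ be the longitude of $V$ in the $u$-direction. The meridian $\mu$ which links $\ell$ positively crosses the top of $V$ in the direction of decreasing $v$, so $\Phi(\mu-\ell)=\mu$. Hence $\Phi$ extends to a sutured diffeomorphism
\begin{equation}
\label{eqn:phi}
\Phi:H(S)_C\to H(S),
\end{equation}
where $C$ lies at height zero and has framing $-1$. Outside $V$, this map preserves $\partial_z$ and hence blackboard framings.

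\begin{lemma}
\label{lem:stackedonto}
If $L\subset H(S)$ is stacked, then $G_L$ is surjective.
\end{lemma}

\begin{proof}
We induct on the length $n$, for all $S$ at once. If $n=0$, then $G_L$ is the identity.

Suppose that $a_n$ is a closed curve $C$. Place it at height zero, and place the rest $L'$ of the link below height $-\epsilon$. Then $L'$ is stacked of length $n-1$ and is fixed by $\Phi$. Under the identification \eqref{eqn:phi} we have $G_L=G_C\circ G_{L'}$, which is surjective by Corollary \ref{cor:twist} and induction.

Suppose now that $a_n$ is an arc. Attach a narrow band $B$ to $S$ at the endpoints of $a_n$, and let $S'=S\cup B$. This adds a contact $1$-handle to $H(S)$, so it suffices to treat $L$ as a link in $H(S')$. Let $C$ be the union of $a_n$ with the core of $B$. It is essential because it meets the cocore of $B$ once. Take a thin annulus $A$ about $C$ as above, and orient $a_n$ in the direction of increasing $u$.

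\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \k in {0,6.8}{
\begin{scope}[xshift=\k cm]
\fill[gray!15] (-1.3,-1.4) rectangle (1.3,1.4);
\fill[gray!15] (-2.4,-0.4) rectangle (2.4,0.4);
\draw (-1.3,1.4)--(-1.3,0.4)--(-2.4,0.4);
\draw[->] (-2.4,-0.4)--(-1.3,-0.4)--(-1.3,-1.4);
\draw (1.3,-1.4)--(1.3,-0.4)--(2.4,-0.4);
\draw[->] (2.4,0.4)--(1.3,0.4)--(1.3,1.4);
\draw[dotted] (-2.4,-0.4)--(-2.4,0.4) (2.4,-0.4)--(2.4,0.4);
\node at (-1.9,0.7) {$B$};
\node at (1.9,-0.7) {$B$};
\end{scope}}
\draw[very thick,rounded corners] (-1.05,-1.4)--(-1.05,0)--(1.05,0)--(1.05,1.4);
\draw[very thick] (0,-1.4)--(0,-0.15) (0,0.15)--(0,1.4);
\node at (-0.55,0.3) {$a_n$};
\draw[->] (2.9,0)--node[above]{$\Phi$}(3.9,0);
\begin{scope}[xshift=6.8cm]
\draw[very thick,rounded corners] (-1.05,-1.4)--(-1.05,0)--(-2.4,0);
\draw[very thick,rounded corners] (2.4,0)--(1.05,0)--(1.05,1.4);
\draw[very thick] (0,-1.4)--(0,1.4);
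\end{scope}
\end{tikzpicture}
\caption{Left, the link $L$ near the top arc $a_n$. Right, the link $L'$. In each picture, the dotted edges are identified to form the band $B$.}
\label{fig:reroute}
\end{figure}

By condition (3), both joints at $a_n$ are oriented away from it. A traveler who arrives at the initial point of $a_n$ along a joint therefore turns right onto $a_n$, and later turns left onto the other joint; see Figure \ref{fig:reroute}. This strand thus meets $A$ in an arc $b$ which runs from $v=0$ to $v=1$ while $u$ increases by some $d\in(0,1)$. The arc $\tau(b)$ has the same endpoints, and $u$ changes along it by $d-1$. So $\tau(b)$ is isotopic in $A$, relative to its endpoints, to the arc which goes the other way around $C$, through $B$.

Since $b$ is the overstrand at all of its crossings, we may place it at a constant height above $\epsilon$, and place all other points of $L\cap\pi^{-1}(A)$ below $-\epsilon$. The link $L'=\Phi(L)$ then has the diagram of $L$ with $a_n$ replaced by the core of $B$. Its framing is still one less than the blackboard framing.

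We claim that $L'$ is stacked of length $n-1$. Let $a_i$ and $a_j$ be the arcs at the far ends of the two joints. They are now connected by a path through $B$ without crossings. If $i=j$, then this path closes $a_i$ up to a simple closed curve, which is essential because it meets the cocore of $B$ once. Suppose instead that $j>i$. The two sides of $B$ are oppositely oriented by $\partial S'$, so one of them runs in the direction from $a_j$ to $a_i$. Push the middle of the path onto that side to make a new joint, and use the rest of the path to extend $a_j$ and $a_i$. In either case the other curves and joints are unaffected, which proves the claim.

Finally, consider the square \eqref{eqn:square} with $M=H(S')$ and $K=C$. The top map is identified by $\Phi$ with $G_{L'}$, so it is surjective by induction. The right map is an isomorphism by Corollary \ref{cor:twist}. Hence the bottom map $G_L$ is surjective.
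\end{proof}

\subsection{Legendrian links are stacked}
\label{ssec:legendrian}

We first choose coordinates on $H(S)$. Embed a spine of $S$ as a Legendrian graph in the half-space $\{y>0\}$ of $(\R^3,\ker(dz-y\,dx))$, with the cyclic order at each vertex prescribed by $S$. Its ribbon is a copy of $S$ transverse to the Reeb field $\partial_z$. By (C3), we may take $H(S)$ to be a thickening of this ribbon in the $z$-direction. Projection to the ribbon and the function $z$ embed this thickening in $S\times\R$, preserving the vertical direction. The contact form is $dz-y\,dx$, where
\[(x,y):S\to\R\times(0,\infty)\]
is an orientation-preserving immersion. In this model, contact framings are blackboard framings.

\begin{lemma}
\label{lem:legendrian}
A Legendrian link $L\subset H(S)$, with framing one less than its contact framing, is stacked.
\end{lemma}

\begin{proof}
Perturb $L\subset\R^3$ so that $\pi(L)$ and the front of $L$ in the $xz$-plane are generic. We have $dz=y\,dx$ along $L$, with $y>0$. So the critical points of $z|_L$ are the cusps, and between cusps the functions $x$ and $z$ are strictly monotone in the same direction. In particular,
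\begin{equation}
\label{eqn:width}
\text{the interval $x(s)$ has length $\int_s\frac{|dz|}{y}$ for every cusp-free arc $s\subset L$.}
\end{equation}

Choose finitely many closely spaced heights, avoiding the cusps and double points of the front. They cut $S\times\R$ into \emph{slabs} and cut $L$ into short \emph{segments}, each with at most one cusp. From each cut point draw the \emph{ray} along which $x$ and $z$ are constant and $y$ increases, stopping when it reaches $\partial S\times\R$. It does so because $S$ is compact. The ray does not meet $L$ again, since its initial point is not a double point of the front.

For generic heights, the cut points have distinct $x$-coordinates, which avoid the critical values of $x|_L$ and $x|_{\partial S}$ and the $x$-coordinates of the crossings of $\pi(L)$. The projections of the rays are then disjoint and in general position with respect to $\pi(L)$ and $\partial S$. For a segment $s$, let $\hat s$ be the union of $s$ with its two rays. This arc lies in the same closed slab as $s$, and $x(\hat s)=x(s)$. We claim that if the slabs are thin enough, then:
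\begin{enumerate}
\item[(a)] $\pi$ embeds each $\hat s$, and
\item[(b)] each $\pi(\hat s)$ has at most one intersection point in total with the arcs $\pi(\hat s')$ coming from the other segments in its slab.
\end{enumerate}

To see this, choose small disjoint disks about the cusps and double points of the front. In each disk the front consists of two branches, each a graph over an interval of heights. Apart from the cusp point itself, every value of $y$ on one branch is less than every value of $y$ on the other. This holds at a double point because the slopes differ, and at a cusp because $y$ is strictly monotone along $L$ there.

Statement (a) is clear when $s$ has no cusp, since $x$ is then injective on $s$. If $s$ has a cusp, then $y$ is injective on $s$, and the two halves of $s$ span the same interval of heights. The ray from the end with larger $y$ moves away from $\pi(s)$. By \eqref{eqn:width}, the end with smaller $y$ is farther from the cusp in the $x$-direction than any other point of $s$, so its ray does not cross $\pi(s)$ either. This proves (a).

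For (b), suppose that $s\neq s'$ lie in the same slab and that $x(s)$ meets $x(s')$. Their fronts are then short and close together. Near a nonsingular point, the front is a single graph over the $z$-axis, with one segment in each slab. By compactness, for thin enough slabs, $s$ and $s'$ must therefore be cusp-free segments on the two branches in one of our disks. In particular, $s$ determines $s'$. Exchanging their names if necessary, suppose that $y$ is smaller on $s$ than on $s'$. Then $\pi(\hat s')$ misses $\pi(s)$, so an intersection can occur only where a ray of $s$ crosses $\pi(s')$. Both segments span the slab, so $x(s')$ is shorter than $x(s)$ by \eqref{eqn:width}. It therefore contains at most one endpoint of $x(s)$. Thus at most one ray of $s$ crosses $\pi(s')$, and it does so at most once because $x$ is injective on $s'$. This proves (b).

Number the segments slab by slab, from the bottom up. Within a slab, the arcs $\hat s$ with intersecting projections come in disjoint pairs with one crossing each, by (b), and we give the larger number to the one that passes over. At every crossing, the arc with the larger number is now on top.

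Push a thin horizontal finger of $L$ along each ray, until its tip projects to a short interval in $\partial S$. The projection stays immersed during this isotopy, so the blackboard framing is preserved. The new diagram consists of these intervals, which are the joints, and of slightly displaced copies $a_1,\dots,a_n$ of the arcs $\pi(\hat s)$. These arcs are embedded by (a), and $a_j$ crosses over $a_i$ whenever $j>i$.

It remains to check condition (3) of Definition \ref{def:stacked}. Travel along $L$ downward through a cut point, and hence from a larger number to a smaller one. Then $x$ is decreasing, so the ray, which points in the direction $\partial_y$, leaves on our right. When we pass the tip of the finger, $\partial S$ is therefore on our right and the interior of $S$ is on our left. That is, we traverse the joint in the direction of $\partial S$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onto}]
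By \eqref{eqn:handlemap}, we have $\HH_{N,H(S)}=\HH_1^{-1}\circ G_L$ for a framed link $L$ in $H(S)^+$. This manifold is a tight product by (C3). By (C2), the link $L$ is Legendrian, with framing one less than its contact framing. So $L$ is stacked by Lemma \ref{lem:legendrian}, and $G_L$ is surjective by Lemma \ref{lem:stackedonto}.
\end{proof}

\section{The contact invariant}
\label{sec:invariant}

In this section, we prove that $\theta$ is well-defined. Let $(S,P,h,\mathbf c,f)$ be a partial open book decomposition of $(M,\Gamma,\xi)$, and let $\HH$ be the composition of its $2$-handle maps. The element defined in \cite{bsSHI} is
\[\theta(S,P,h,\mathbf c,f)=\SHI(f)(\HH(\mathbf 1))\in\SHI(-M,-\Gamma),\]
where $\mathbf 1$ generates $\SHI(-H(S))\cong\C$.

\begin{theorem}
\label{thm:main}
For every partial open book decomposition of $(M,\Gamma,\xi)$, we have
\[\C\cdot\theta(S,P,h,\mathbf c,f)=\bigcap_N\Img\HH_{N,M},\]
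where the intersection is over all presentations of $(M,\Gamma,\xi)$ as a sutured contact manifold $N$ with contact $2$-handles attached. In particular, $\theta(S,P,h,\mathbf c,f)$ depends only on $(M,\Gamma,\xi)$.
\end{theorem}

\begin{proof}
The contactomorphism $f$ presents $M$ as the tight product $H=f(H(S))$ with contact $2$-handles attached. By naturality, the left side equals $\Img\HH_{H,M}$. This is one of the subspaces being intersected, so it suffices to show that it is contained in $\Img\HH_{N,M}$ for every $N$.

By (C1), the manifolds $H$ and $N$ are the complements of standard neighborhoods of two families of Legendrian arcs in $M$. Perturb the second family, first along $\Gamma$ near its endpoints and then in the interior, so that it misses the first. Then thin the neighborhoods until they are all disjoint. These changes preserve the contact manifolds $H$ and $N$. They also preserve the images of $\HH_{H,M}$ and $\HH_{N,M}$, since a sutured diffeomorphism isotopic to the identity acts trivially on $\SHI(-M)$.

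Let $Q$ be the complement of both families of handles. Attaching the second family to $Q$ gives $H$, and attaching the first gives $N$. By \eqref{eqn:compose},
\[\HH_{H,M}\circ\HH_{Q,H}=\HH_{Q,M}=\HH_{N,M}\circ\HH_{Q,N}.\]
The map $\HH_{Q,H}$ is surjective by Theorem \ref{thm:onto}, so
\[\Img\HH_{H,M}=\Img\HH_{Q,M}\subset\Img\HH_{N,M}.\]
This proves the formula. Its right side makes no reference to an open book, and an element of $\SHI(-M,-\Gamma)$ is determined by its span, so the last assertion follows.
\end{proof}

\end{document}
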